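# Moments of permutation statistics on conjugacy classes, by redirecting one arrow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campion Loth, Levet, Liu, Stucky, Sundaram and Yin proved that the $k$th moment of a permutation statistic of size $m$ is the same on all conjugacy classes of $S_n$ with no cycle of length at most $mk$. They also proved that it is a polynomial in $n$ for symmetric statistics. We give a short proof that uses only conjugation invariance. Redirect the last arrow of a path in a partial permutation in every possible way: each result either involves fewer points or is a relabelling of the original. The same step proves the Hamaker–Rhoades extension to arbitrary cycle types, without characters or Möbius inversion.

## 1. Introduction

### The theorem

Let $\omega$ be a uniformly random permutation of $[n]$ with cycle type $\lambda$. Write $\mathbb E_\lambda$ for expectation, $a_\ell$ for the number of parts of $\lambda$ equal to $\ell$, and $(x)_s=x(x-1)\cdots(x-s+1)$.

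A *constraint* $K$ is a finite set of arrows $i\to j$ between positive integers, with loops allowed. Its *support* $\operatorname{supp}K$ is the set of endpoints of its arrows. For $K$ supported in $[n]$, let $I_K(\omega)$ be $1$ if $\omega(i)=j$ for every arrow $i\to j$ of $K$, and $0$ otherwise. Thus $I_KI_L=I_{K\cup L}$. A statistic has *size at most $m$* if it is a real linear combination of indicators $I_K$ with $|K|\le m$.

A *copy* of a constraint is its image under a strictly increasing map defined on its support. Given a finite set $\mathcal C$ of constraints, let $\mathcal C_n$ be the set of copies of its members that are supported in $[n]$, and put
$$X_n=\sum_{K\in\mathcal C_n}I_K.$$

Every *symmetric extension* in the sense of [1] has this form. There $\mathcal C=\mathcal C_{n_0}$ for some $n_0$. For $n\le n_0$, the extension keeps the members of $\mathcal C$ supported in $[n]$, which gives $\mathcal C_n$. For $n>n_0$, it takes their images under increasing maps $[n_0]\to[n]$. This also gives $\mathcal C_n$, because the support of any copy lies in an $n_0$-element subset of $[n]$.

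We prove all three main theorems of [1], numbered there 1.3, 1.5 and 1.1 respectively.

**Theorem.** *Let $m,k\ge1$.*

**(A)** *If a statistic $X$ on $S_n$ has size at most $m$, then $\mathbb E_\lambda[X^k]$ is the same for all $\lambda\vdash n$ whose parts all exceed $mk$.*

**(B)** *Suppose every member of $\mathcal C$ has at most $m$ arrows. There is a polynomial $p$ of degree at most $mk$, depending only on $\mathcal C$ and $k$, such that $\mathbb E_\lambda[X_n^k]=p(n)$ for every $n$ and every $\lambda\vdash n$ whose parts all exceed $mk$.*

**(C)** *For arbitrary $\lambda\vdash n$, the mean of a weighted inversion statistic $\sum_{i<j}w_{ij}\mathbf 1[\omega(i)>\omega(j)]$ depends on $\lambda$ only through $n$, $a_1$ and $a_2$.*

### Previous proofs

Fulman [3] proved (A) for descents and the major index. For pattern counts, Gaetz and Ryba [5] proved polynomiality on all conjugacy classes using partition algebras, and Gaetz and Pierson [4] gave a combinatorial proof.

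For general statistics, the difficulty is to determine
$$P(K)=\mathbb E_\lambda[I_K].$$
I know of three earlier methods.

1. **Contraction** ([1, Lemma 7.15], adapted to colored permutations in [2]). One conditions on an arrow and on the cycle containing it, contracts the arrow, and compares with a conjugacy class of $S_{n-1}$. The contracted permutation is generally not uniform on its class, since the merged point must lie in the shortened cycle. The comparison therefore needs a further argument, which [1] leaves to the reader. This method treats long cycles only, and [1] proves (C) by a separate five-case computation.

2. **Characters.** Hamaker and Rhoades [6], earlier and independently of [1], treated all cycle types using symmetric functions and a new Murnaghan–Nakayama rule.

3. **Möbius inversion.** The simplest earlier proof I know for all cycle types is in [7, §3], where it is credited to a referee. It first counts an auxiliary family of maps that need not be injective. It then reduces every pattern of coincidences to such a count by repeatedly merging components, with separate cycle–cycle, cycle–path and path–path cases. Finally it inverts over the lattice of set partitions.

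### What is new

The statements proved here are known. The contribution is the way $P(K)$ is determined, in Lemma 1 and Proposition 2. We induct on the number of *points* of $K$ and move the head of a single arrow. Neither $n$ nor $\lambda$ changes during the induction. No conditioning on cycles, contraction, auxiliary non-injective maps or set partitions are needed.

The short deductions of (A) and (B) from Lemma 1 follow [1] and are included in full. No result from the literature is used.

## 2. Long cycles: proof of (A) and (B)

We use two facts about constraints supported in $[n]$.

- **Relabelling.** Applying a permutation of $[n]$ to the points of $K$ does not change $P(K)$, because the law of $\omega$ is invariant under conjugation.
- **Summing.** For any $L$ and $i$, we have $P(L)=\sum_{v=1}^nP(L\cup\{i\to v\})$, because $\omega(i)$ takes exactly one value.

Call $K$ *acyclic* if its arrows form vertex-disjoint directed paths. If each unused point counts as a one-point path, an acyclic constraint with $t$ arrows divides $[n]$ into $n-t$ paths.

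**Lemma 1.** *Suppose all parts of $\lambda$ exceed $d$, and let $|K|=t\le d$. If $K$ is acyclic, then*
$$P(K)=q_t:=\frac1{(n-1)(n-2)\cdots(n-t)}.$$
*Otherwise $P(K)=0$.*

**Proof.** Any set of at most $d$ arrows $i\to\omega(i)$ is acyclic, which proves the second claim.

For the first, induct on $|\operatorname{supp}K|$, starting from $P(\varnothing)=1=q_0$. Let $i\to j$ be the last arrow of a path of $K$, and put
$$L=K\setminus\{i\to j\},\qquad S=\operatorname{supp}K\setminus\{j\},\qquad K_v=L\cup\{i\to v\}.\tag{1}$$
Then $S=\operatorname{supp}L\cup\{i\}$.

The constraint $K_v$ is acyclic exactly when $v$ begins one of the $n-t+1$ paths of $L$, other than the path ending at $i$. So there are $n-t$ acyclic constraints $K_v$. By summing and induction, their probabilities add up to $P(L)=q_{t-1}$, so their average is $q_t$.

Those with $v\in S$ have smaller support than $K$, so each has probability $q_t$ by induction. The remaining ones, which include $K_j=K$, therefore also have average probability $q_t$. But each of them has probability $P(K)$, since for $v\notin S$ swapping the labels $j$ and $v$ turns $K$ into $K_v$. Hence $P(K)=q_t$. ∎

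**Proof of (A).** Since $I_KI_L=I_{K\cup L}$, the statistic $X^k$ is a linear combination of indicators $I_K$ with $|K|\le mk$. By Lemma 1, their means do not depend on $\lambda$. ∎

**Proof of (B).** We have
$$\mathbb E_\lambda[X_n^k]=\sum_{(K^1,\dots,K^k)\in(\mathcal C_n)^k}P(K^1\cup\dots\cup K^k).\tag{2}$$
Fix an $s$-element set of positive integers. Let $c_{s,t}$ count the $k$-tuples of copies of members of $\mathcal C$ whose union is acyclic, has $t$ arrows, and has that set as its support. Increasing bijections show that $c_{s,t}$ does not depend on the chosen set. A nonempty acyclic constraint has $t<s\le2t$, so Lemma 1 gives
$$\mathbb E_\lambda[X_n^k]=c_{0,0}+\sum_{t=1}^{mk}\ \sum_{s=t+1}^{2t}c_{s,t}\,\frac{\binom ns}{(n-1)\cdots(n-t)}.\tag{3}$$
The denominators are nonzero because $n>mk$, and the terms with $s>n$ vanish, as they should. Since $s>t$, each denominator divides the polynomial $\binom ns$. The quotient has degree $s-t\le t\le mk$. ∎

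Formula (3) also gives the degree and leading coefficient, as in [1]. If $p\ne0$, its degree $D$ is the largest value of $s-t$ with $c_{s,t}>0$, and its leading coefficient is $\sum_{s-t=D}c_{s,t}/s!$.

## 3. Arbitrary cycle types: proof of (C)

The step (1) also works when short cycles are present. This section does not use Lemma 1.

Fix $\sigma\in S_n$ of any cycle type $\lambda$. As in [7], let $N(K)$ count the injections $f:\operatorname{supp}K\to[n]$ that *respect* $K$, meaning that $\sigma(f(i))=f(j)$ for every arrow $i\to j$ of $K$.

For uniformly random $\pi\in S_n$, the permutation $\pi^{-1}\sigma\pi$ has the law of $\omega$. It satisfies $K$ exactly when the restriction of $\pi$ respects $K$. So if the support of $K$ consists of $s$ points of $[n]$, then
$$P(K)=N(K)/(n)_s.\tag{4}$$

The next statement is due to Hamaker and Rhoades [7, Theorem 1.1]. Give $n$ weight $1$ and $a_\ell$ weight $\ell$.

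**Proposition 2.** *For each constraint $K$ with $t$ arrows, there is an integer polynomial in $n,a_1,\dots,a_t$, of weighted degree at most $t$, that equals $N(K)$ for all $n$ and all $\lambda\vdash n$.*

**Proof.** Induct on $s=|\operatorname{supp}K|$. If two arrows share a head or share a tail, then $N(K)=0$. If $K$ is a possibly empty disjoint union of cycles, $b_\ell$ of them of length $\ell$, then choosing distinct image cycles and a rotation for each gives
$$N(K)=\prod_\ell \ell^{b_\ell}(a_\ell)_{b_\ell}.$$
This has weighted degree $\sum_\ell \ell b_\ell=t$.

Otherwise some component of $K$ is a path. Take its last arrow $i\to j$ and use the notation (1). The number of injections $f:S\to[n]$ that respect $L$ is $eN(L)$, where $e=1$ if $i\in\operatorname{supp}L$ and $e=n-s+2$ otherwise. For each such $f$, either $\sigma(f(i))=f(v)$ for a unique $v\in S$, or $\sigma(f(i))$ is a new point, which we take as $f(j)$. Hence
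$$N(K)=eN(L)-\sum_{v\in S}N(K_v).$$
Every constraint on the right has smaller support than $K$. Since $|L|=t-1$, $|K_v|=t$ and $\deg e\le1$, the claim follows by induction. ∎

**Proof of (C).** By (4) and Proposition 2, the mean of any statistic of size at most $d$ depends on $\lambda$ only through $n,a_1,\dots,a_d$. Weighted inversion statistics have size at most $2$, because
$$\mathbf 1[\omega(i)>\omega(j)]=\sum_{x>y}I_{\{i\to x,\ j\to y\}}.\qquad∎$$

The stronger forms of (A) and (B), known from [6, 7], follow as well. Taking $d=mk$ shows that, for arbitrary $\lambda$, the moment in (A) depends only on $n,a_1,\dots,a_{mk}$. Grouping (2) by support and using (4) gives
$$\mathbb E_\lambda[X_n^k]=\sum_{s=0}^{2mk}\frac1{s!}\sum N(K^1\cup\dots\cup K^k).$$
Here the inner sum runs over the tuples in $(\mathcal C_s)^k$ whose union has support $[s]$, and the terms with $s>n$ are zero. The index set does not depend on $n$. So this moment is given on all conjugacy classes by one polynomial in $n,a_1,\dots,a_{mk}$, of weighted degree at most $mk$.

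## 4. The explicit mean in (C)

The Theorem is now proved. For completeness, we also recover the formula of [1, Lemma 4.7], which by linearity gives the mean of every weighted inversion statistic. As in [1], we conjugate by a transposition.

Fix $i<j$. Put $\tau=(i\ j)$, $r=\Pr[\omega(i)>\omega(j)]$ and $P_{xy}=P(\{i\to x,\ j\to y\})$. Since $\tau\omega\tau$ has the law of $\omega$, we also have $r=\Pr[\tau\omega(j)>\tau\omega(i)]$. Therefore
$$2r-1=\Pr[\omega(i)>\omega(j)]-\Pr[\tau\omega(i)>\tau\omega(j)].$$
The only pairs whose order $\tau$ reverses are $\{i,j\}$ and, for $i<v<j$, the pairs $\{i,v\}$ and $\{v,j\}$. All other contributions cancel, leaving
$$2r-1=P_{ji}-P_{ij}+\sum_{i<v<j}\bigl(P_{jv}+P_{vi}-P_{iv}-P_{vj}\bigr).$$

These constraints are a 2-cycle, two loops, a two-arrow path (twice), and a loop with a disjoint arrow (twice). By (4),
$$P_{ji}=\frac{2a_2}{(n)_2},\qquad P_{ij}=\frac{(a_1)_2}{(n)_2},\qquad P_{jv}=P_{vi}=\frac{n-a_1-2a_2}{(n)_3},\qquad P_{iv}=P_{vj}=\frac{a_1(n-a_1)}{(n)_3}.$$
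Thus
$$\Pr[\omega(i)>\omega(j)]=\frac12+\frac{2a_2-a_1(a_1-1)}{2n(n-1)}+(j-i-1)\,\frac{n-a_1-2a_2-a_1(n-a_1)}{n(n-1)(n-2)},$$
where the last term is omitted when $j=i+1$.
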